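# An exact criterion for extrapolating Hamiltonian chaos with random-feature Hamiltonian neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random-feature Hamiltonian neural networks (RF-HNNs) fitted to mostly regular motion have been observed to predict chaos beyond the training interval. The evidence is numerical and does not say when the prediction is correct. We answer this question for polynomial mechanical Hamiltonians in the limit of small input weights, at fixed finite width and sample size. Almost surely, the network converges to the true Hamiltonian at every control and energy if and only if an explicit algebraic condition holds. The same condition decides whether the error vanishes at one random point inside the training interval. For the Hénon–Heiles family with $m$ training controls, state scale $\varepsilon$ and control scale $\varepsilon^k$, the condition is exactly $2/(m-1)<k<6m-3$. With a separate momentum scale, every entire potential of degree $d$ in the control is recovered from $n$ noisy samples at each of $d+1$ controls, with error $n^{-1/2+o(1)}$. For two degrees of freedom, the topological entropy of the learned flow also converges. In particular, a network of width 162 trained on two exactly integrable systems acquires a horseshoe of the Hénon–Heiles system.

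## I. Introduction

A change in one coupling constant can turn a phase space filled with invariant tori into one with widespread chaos. The Hénon–Heiles system is the standard example [1]. The Hamiltonian usually depends on the coupling in a simple way even though its orbits do not. Observations of regular motion may therefore determine the chaos that appears later.

Hamiltonian neural networks learn a scalar function and generate the flow from it [2]. They can take a control parameter as an input [3], and with fixed random features they are trained by one linear solve [4]. Choi [5] combined these ideas in the parameter-aware RF-HNN. In four families with two degrees of freedom, a network fitted on one energy shell at three or four mostly regular controls reproduced Poincaré sections and finite-time Lyapunov exponents at chaotic controls. The December 2026 revision of that paper reports windows of successful hyperparameters and suggests that a small control scale makes the features nearly polynomial in the control. It leaves the mechanism open.

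Related numerical studies predict escape from non-escaping Hamiltonian orbits [6] and dissipative chaos from pre-chaotic time series [7,8]. Reference [8] also asks why finitely many training parameters can suffice. Error bounds are available for kernel estimates of a single Hamiltonian [9] and for regression across phase transitions [10]. To our knowledge, no theorem shows that a Hamiltonian network trained on finitely many energy shells recovers the dynamics at an unseen control.

We work in the flat limit, in which the input weights tend to zero. Its basic mechanism is known. Small weights expose the Taylor coefficients of an activation [11], and flat kernel methods tend to polynomial interpolation or regression [12,13]. When the data do not determine a polynomial, flat interpolants can diverge [14] or select a solution governed by leading forms [15]. Shell data have this degeneracy, because they lie on a few hypersurfaces that move with the control.

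In this study, we determine exactly when the degeneracy is harmless for the two-layer network of Ref. [5], and we compute the resulting thresholds. This replaces the numerical demonstration by a convergence theorem and its converse. It also extends the conclusion to arbitrary extrapolation distance, unseen energies, any number of degrees of freedom, noisy fields, the fewest possible controls, and exactly integrable training systems. We report no numerical experiments. The proofs are in the appendices.

## II. The extrapolation task on energy shells

### A. Families and data

Let $z=(q,p)\in\mathbb R^r\times\mathbb R^r$ with $r\ge2$, and let

$$H(z,c)=\tfrac12|p|^2+V(q,c),\qquad V(0,c)=0. \tag{1}$$

Fix an energy $E_0>0$ and distinct training controls $c_1,\dots,c_m$. Put $F_j=H(\cdot,c_j)-E_0$, so that the training shells are $\Sigma_j=\{F_j=0\}$.

Away from $p=0$, a shell has coordinates $q$ and $\theta=p/|p|$, and measure on a shell refers to these coordinates. A sampling law is *admissible* if it has compact support and a density in $(q,\theta)$. The law used in Ref. [5] is admissible. So is its restriction to any positive-measure set of invariant tori.

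At each $c_j$ we draw $n$ independent states from an admissible law $\mu_j$. We observe the field $J\nabla_zH$ at these states, where $J$ is the canonical symplectic matrix, and stack the observations in a vector $f$. They are noise-free except in Sec. IV C.

With $q=(x,y)$ and $\kappa>0$, the potentials of Ref. [5] are

$$\begin{aligned}
\text{canonical Hénon–Heiles:}\quad&\tfrac12|q|^2+c\,(x^2y-y^3/3),\\
\text{bounded Hénon–Heiles:}\quad&\tfrac12|q|^2+c^2(x^2y-y^3/3)+\kappa|q|^4,\\
\text{confined Barbanis:}\quad&\tfrac12|q|^2+c\,xy^2+\kappa|q|^4,\\
\text{Morse pair:}\quad&(1-e^{-x})^2+(1-e^{-y})^2+c\,xy.
\end{aligned}$$

### B. Perturbations invisible to the data

Call a nonzero polynomial $G(z,c)$ a *ghost* if $G(0,c)=0$ and $\nabla_zG(\cdot,c_j)$ vanishes on $\Sigma_j$ for every $j$. Adding a ghost to $H$ changes none of the observed fields. For polynomial $V$, two ghosts always exist:

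$$G_{\rm c}=q_1\prod_{j=1}^m(c-c_j),\qquad G_{\rm s}=\prod_{j=1}^mF_j^2-E_0^{2m}. \tag{2}$$

The first reflects the ambiguity of continuation in the control. The second does not depend on the control and reflects the ambiguity of continuation away from the shells.

## III. Model and flat limit

With $u=(q,p,c)$, the RF-HNN of width $N$ is

$$\phi_1=\sigma(W_1u+b_1),\qquad \phi_2=\sigma(W\phi_1+b_2),\qquad \widehat H=\beta^{\mathsf T}\phi_2. \tag{3}$$

The activation $\sigma$ is real analytic on $\mathbb R$ and is not a polynomial. This includes tanh, GELU and softplus. The entries of $W_1$ are standard normal, multiplied by $s_q$, $s_p$ or $s_c$ according to the column. The entries of $W$ are centered normal with fixed positive variance, and the biases are uniform on $[-1,1]$. All draws are independent of one another and of the data.

Let $A\beta$ be the stacked model field at the training points. The fitted readout $\hat\beta$ minimizes

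$$\mathcal J(\beta)=|A\beta-f|^2+\alpha|\beta|^2. \tag{4}$$

We subtract $\widehat H(0,c)$ from $\widehat H$, which leaves its flow unchanged.

The flat limit keeps the random draws fixed and sets

$$s_q=\varepsilon^{w_q},\quad s_p=\varepsilon^{w_p},\quad s_c=\varepsilon^{w_c},\quad \alpha=\varepsilon^{2\ell},\qquad\varepsilon\to0, \tag{5}$$

with positive exponents. The model of Ref. [5] has a single state scale, which corresponds to $(w_q,w_p,w_c)=(1,1,k)$.

The exponents define a weighted degree,

$$\deg(q^ap^bc^e)=w_q|a|+w_p|b|+w_ce.$$

The *leading form* $\bar Q$ of a polynomial $Q$ is its part of highest degree. For a number $t$, let $t^+$ be the smallest monomial degree exceeding $t$. We assume that $\ell$ is not the degree of a monomial.

Let $M$ be the number of monomials of degree below $\ell$, and let $\mathcal P$ be the span of those that involve $z$. We identify elements of $\mathcal P$ with their coefficient vectors. Throughout, $\|\cdot\|$ is the $C^s$ norm on a ball in $(z,c)$, with the order and the ball fixed but arbitrary.

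## IV. Proving the extrapolation of chaos

### A. The criterion

Draw a validation control from a density on any interval, for instance the training interval. Then draw one validation state from an admissible law on the shell of energy $E_0$ at that control. This point is independent of the training data and the weights.

**Theorem 1.** *Let $V$ be a polynomial and $D=\deg H$. Suppose that $\ell>D$ and $N,n\ge M$. With probability one, the following are equivalent.*

*(a) There is no ghost of degree at most $D$.*

*(b) For every ball and every order, $\|\widehat H-H\|=O(\varepsilon^\gamma)$, where $\gamma=\min(\ell,D^+)-D>0$.*

*(c) The error of the learned field at the validation point tends to zero as $\varepsilon\to0$.*

The mechanism is a comparison of costs. Producing a monomial of degree $t$ requires a readout of size $\varepsilon^{-t}$. The ridge penalty keeps the readout at the size needed for $H$, so all terms of higher degree disappear. The data fix the remaining terms unless a ghost is as cheap as $H$. If one is, Appendix C shows that the fit almost surely contains a spurious component.

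The equivalence of (b) and (c) justifies model selection inside the training interval. In this limit, a network cannot converge at a random interior point and fail farther away.

### B. The polynomial benchmark families

**Theorem 2.** *Take exponents $(1,1,k)$ and $m\ge2$ nonzero training controls. For the canonical Hénon–Heiles family, condition (a) holds if and only if*

$$\frac{2}{m-1}<k<6m-3. \tag{6}$$

*For the confined Barbanis family, it holds if and only if*

$$\max\Big(\frac3m,\frac2{m-1}\Big)<k<8m-3. \tag{7}$$

*For the bounded Hénon–Heiles family with $m\ge3$, it holds if $\max\big(3/m,\,2/(m-2)\big)<k<5/2$, and the lower bound is necessary.*

**Table I.** Exponents $k$ that give convergence. The first two rows are exact. The upper limit in the third row is only sufficient.

| Family | Controls in Ref. [5] | Window | Fewest controls | Window |
|---|---|---|---|---|
| Canonical Hénon–Heiles | 4 | $2/3<k<21$ | 2 | $2<k<9$ |
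| Confined Barbanis | 3 | $1<k<21$ | 2 | $2<k<13$ |
| Bounded Hénon–Heiles | 4 | $1<k<5/2$ | 3 | $2<k<5/2$ |

The two ends of an exact window come from the two ghosts in Eq. (2). If the control channel is too strong, $G_{\rm c}$ is affordable. If it is too weak, the true control dependence costs as much as $G_{\rm s}$. Making the features smoother in the control can therefore destroy the extrapolation.

The required sizes can be small. For the canonical family with $m=4$, $k=1$ and $\ell=9/2$, we have $M=126$. Reference [5] used $N=2000$ and $n=8000$.

### C. Generalization to entire potentials and noisy data

The Morse pair is not polynomial, so Theorem 1 does not apply to it. However, $H$ is quadratic in the momenta, whereas $F_j^2$ is quartic in them. A separate momentum scale can exclude the shell ambiguity while admitting arbitrarily high powers of $q$.

Suppose now that the entries of $f$ carry independent centered errors of variance at most $\tau^2$, independent of the states.

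**Theorem 3.** *Let $V=\sum_{e=0}^dc^eV_e(q)$, where each $V_e$ extends to an entire function. Use $m=d+1$ controls and*

$$(w_q,w_p,w_c)=(1,\,mL/2,\,L),\qquad \ell=mL+\tfrac14,\qquad N\ge M=O(L^r). \tag{8}$$

*There are integers $L=L_n=o(\log n)$ and numbers $\varepsilon_n>0$ with the following property. If $\varepsilon\le\varepsilon_n$, then for every ball, every order and every $\eta>0$,*

$$\Pr\big(\|\widehat H-H\|>n^{-1/2+\eta}\big)\to0\qquad(n\to\infty). \tag{9}$$

*The choice $L_n=\lceil\log n/\sqrt{\log\log n}\,\rceil$ works for all entire potentials of finite order.*

The theorem covers all four families of Sec. II A, with a width that is polylogarithmic in $n$. The exponent in Eq. (9) does not deteriorate with the extrapolation distance. No method can use fewer controls on this class: if $m\le d$, then $H$ and $H+G_{\rm c}$ both belong to it and have identical training shells and fields.

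### D. Long-time dynamics at unseen controls

Convergence of all derivatives allows known stability results to be applied to the learned flow.

**Corollary 4.** *Assume that Theorem 1(b) holds. Let $c^*$ be any control, and let $\Sigma$ be a compact component of any energy level of $H(\cdot,c^*)$, containing no equilibrium. For small $\varepsilon$, the same level of $\widehat H(\cdot,c^*)$ has a component $\widehat\Sigma$ that converges to $\Sigma$, and the following hold.*

1. *Learned orbits starting on $\Sigma$ stay for all time in a neighborhood that shrinks to $\Sigma$.*
2. *For fixed initial data and a fixed time horizon, finite-time Lyapunov exponents and transversal Poincaré crossings converge to the true ones.*
3. *Every horseshoe on $\Sigma$ persists on $\widehat\Sigma$ once $\varepsilon$ is small enough.*
4. *If $r=2$, the topological entropy on $\widehat\Sigma$ converges to that on $\Sigma$.*

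*Under Theorem 3, the same conclusions hold in probability.*

Item 2 covers the diagnostics of Ref. [5]. When the retained crossings are transversal, the Chamfer distance between the sections tends to zero. The cell occupancies eventually agree unless a true crossing lies on a grid line. Items 1, 3 and 4 concern infinite time.

Arioli and Zgliczyński [16] proved, with computer assistance, that the standard Hénon–Heiles flow has symbolic dynamics inside its well for energies near $1/6$. Its bounded shell therefore has positive topological entropy at energies slightly below $1/6$, and hence a horseshoe (Appendix F). The canonical family at control $c^*$ rescales to the standard system at energy $(c^*)^2E_0$. Under Theorem 1 and Eq. (6), the learned flow thus has a horseshoe when $(c^*)^2E_0$ is slightly below $1/6$ and $\varepsilon$ is small.

The same chaos can be learned from integrable systems alone. Consider

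$$V=\tfrac12(x^2+y^2)+x^2y-\tfrac c3\,y^3. \tag{10}$$

The value $c=1$ gives the standard Hénon–Heiles system. The values $c=-1$ and $c=-6$ are classical integrable cases [17]. Differentiation along the flow verifies their second integrals,

$$\begin{aligned}
I_{-1}&=p_xp_y+xy+\tfrac13x^3+xy^2,\\
I_{-6}&=4p_x(xp_y-yp_x)+x^4+4x^2y^2+4x^2y+3(p_x^2+x^2).
\end{aligned}$$

**Corollary 5.** *Train on Eq. (10) at $c=-6$ and $c=-1$, at an energy low enough that the sampled orbits are bounded. Take exponents $(1,1,5/2)$, $\ell=23/4$ and $N,n\ge162$. Almost surely, $\|\widehat H-H\|=O(\varepsilon^{1/4})$. At $c=1$ and each energy slightly below $1/6$, the learned flow has a horseshoe for all small $\varepsilon$, and its entropy converges to the positive Hénon–Heiles value.*

*Proof.* Here $D=11/2$ and $D^+=6$. By Eq. (D1) below, every ghost has degree at least $6$. Counting monomials by their power of $c$ gives $M=126+35+1=162$. Apply Theorem 1, Corollary 4 and Ref. [16]. ∎

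## V. Discussion

In the flat limit, the parts of the RF-HNN have separate roles. The random layers make every polynomial of low degree available. The scales assign a cost to each monomial, and the ridge penalty removes those that cost more than the true Hamiltonian. Extrapolation succeeds exactly when the training shells distinguish all the polynomials that remain.

Reference [5] attributes successful extrapolation to the continuation in the control. The upper thresholds in Theorem 2 identify a second requirement, which is correct continuation away from the training shells. Even exact knowledge of the control dependence does not exclude $G_{\rm s}$. Theorem 3 shows that one additional scale, for the momenta, removes this difficulty.

These results are asymptotic and assume exact arithmetic. Their constants depend on the random draws, and small scales make the fit ill-conditioned, so they do not certify the particular finite-scale runs of Ref. [5]. They make no claim about networks trained by back-propagation. The chaos established here consists of horseshoes and positive topological entropy. We do not prove that the chaotic sea has positive volume, for either the true or the learned flow.

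## Appendix A: Taylor coefficients of the random features

Let $\Phi$ be the $\dim\mathcal P\times N$ matrix of Taylor coefficients of $\phi_2$ at $u=0$, computed at $\varepsilon=1$, for the monomials in $\mathcal P$.

**Lemma A.** *If $N\ge M$, then $\Phi$ has a probability density.*

*Proof.* Represent a function by the vector in $\mathbb R^M$ of its Taylor coefficients of degree below $\ell$. For a first-layer unit $\sigma(v\cdot u+b)$, the coefficient of $u^a$ is $\sigma^{(|a|)}(b)v^a/a!$. No derivative of $\sigma$ vanishes identically, so these $M$ functions of $(v,b)$ are linearly independent. They are analytic, so the vector lies in any given linear hyperplane with probability zero. The $N$ first-layer vectors therefore span $\mathbb R^M$ almost surely.

Condition on such a first layer. The second-layer preactivations $\psi$ are then independent. Each has a density on $\mathbb R^M$, because it is a nondegenerate Gaussian vector plus an independent bias.

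The constant coefficient of $\sigma\circ\psi$ is $\sigma(\psi_0)$. Its coefficient at $u^a\ne1$ is $\sigma'(\psi_0)\psi_a$ plus a function of the coefficients of $\psi$ at proper divisors of $u^a$. The map $\psi\mapsto\sigma\circ\psi$ is thus triangular, with Jacobian $\sigma'(\psi_0)^M\ne0$ almost everywhere. Such a map sends densities to densities, and $\Phi$ is a marginal of the result. ∎

Consequently, $\Gamma=\Phi\Phi^{\mathsf T}$ is almost surely invertible. Every positive definite matrix has the form $\Phi\Phi^{\mathsf T}$. Hence a fixed rational function of $\Gamma$ that is nonzero at some positive definite matrix is almost surely nonzero.

Let $S$ multiply each monomial of degree $t$ by $\varepsilon^t$. Let $XQ$ be the stacked field $J\nabla_zQ$ at the training points. For any readout $\beta$ and small $\varepsilon$,

$$\widehat H=S\Phi\beta+T,\qquad \|T\|\le C\varepsilon^{\ell^+}|\beta|,\qquad |A\beta-XS\Phi\beta|\le C\varepsilon^{\ell^+}|\beta|. \tag{A1}$$

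To see this, note that the features at $\varepsilon=1$ are holomorphic and bounded on a polydisc of some radius $\varrho>0$. Their coefficients at $u^a$ are therefore bounded by $C\varrho^{-|a|}$. The series $\sum_a\varepsilon_0^{\deg u^a}\varrho^{-|a|}\|u^a\|$ converges for small $\varepsilon_0$. For $\varepsilon\le\varepsilon_0$, each term of degree above $\ell$ is multiplied by at most $(\varepsilon/\varepsilon_0)^{\ell^+}$.

Every fixed $Q\in\mathcal P$ is produced by a readout

$$\beta_Q=\Phi^{\mathsf T}\Gamma^{-1}S^{-1}Q,\qquad S\Phi\beta_Q=Q,\qquad|\beta_Q|\le C\varepsilon^{-\deg Q}. \tag{A2}$$

## Appendix B: Polynomials on an energy shell

**Lemma B.** *Let $F=\frac12|p|^2+U(q)$, where $U$ is a polynomial, $p$ has at least two components and $q$ has any dimension. Let $Z\subset\{F=0\}$ have positive measure, and let $G$ be a polynomial.*

*(i) If $G=0$ on $Z$, then $F$ divides $G$.*

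*(ii) If $\nabla G=0$ on $Z$, then $F^2$ divides $G-a$ for some constant $a$.*

*Proof.* Write $2F=p_1^2-\Delta$, with $\Delta$ independent of $p_1$. Dividing $G$ by $F$ in the variable $p_1$ leaves a remainder $R_0+p_1R_1$. In case (i), $R_0^2=\Delta R_1^2$ on a positive-measure set of the other variables, and therefore everywhere. On the nonempty open set where $\Delta<0$, this forces $R_0=R_1=0$. This proves (i).

In case (ii), part (i) shows that $\nabla G$ vanishes on the whole shell. Thus $G$ equals a constant $a$ on a connected open piece where $p\ne0$. By (i), $G-a=FG'$ for a polynomial $G'$. On that piece $0=\nabla G=G'\nabla F$ and $\nabla F\ne0$. Applying (i) again shows that $F$ divides $G'$. ∎

For polynomial $V$ and $n\ge M$, it follows that almost surely the kernel of $X$ on $\mathcal P$ consists of zero and the ghosts in $\mathcal P$. Indeed, consider the polynomials whose gradients vanish at the samples drawn so far on $\Sigma_j$. If one of these gradients is not identically zero on $\Sigma_j$, its zero set there is null by (i). The next sample then lowers the dimension of this space almost surely. This can happen at most $M$ times.

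## Appendix C: Proof of the criterion

Comparing $\mathcal J(\hat\beta)$ with $\mathcal J(\beta_H)$ and using Eqs. (A1) and (A2) gives $\mathcal J(\hat\beta)\le C\varepsilon^{2(\ell-D)}$. Hence

$$|\hat\beta|\le C\varepsilon^{-D},\qquad |A\hat\beta-f|\le C\varepsilon^{\ell-D}. \tag{C1}$$

Put $P=S\Phi\hat\beta$, and let the subscript $\le$ denote the part of degree at most $D$. Equations (A1) and (C1) give

$$\|\widehat H-P_\le\|\le C\varepsilon^{D^+-D},\qquad |X(P-H)|\le C\varepsilon^{\ell-D},\qquad |X(P_\le-H)|\le C\varepsilon^\gamma. \tag{C2}$$

Under (a), $X$ is injective on the elements of $\mathcal P$ of degree at most $D$, so Eq. (C2) yields (b). Clearly (b) implies (c). It remains to show that (c) fails almost surely when (a) fails.

**Step 1: the limit of the rescaled coefficients.** Choose a basis $g_i$ of $\ker X\subset\mathcal P$ adapted to the filtration by degree, so that the leading forms $\bar g_i$ are linearly independent. By Appendix B, this basis can be chosen deterministically. Let $\mathcal G$ be the span of the $\bar g_i$. Define

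$$\chi=\varepsilon^D\Phi\hat\beta=\varepsilon^DS^{-1}P,\qquad g_i^\varepsilon=\varepsilon^{\deg g_i}S^{-1}g_i.$$

Then $\chi$ is bounded, $g_i^\varepsilon\to\bar g_i$, and $\varepsilon^DS^{-1}H\to\bar H$.

By Eq. (C2), $P-H$ lies within $O(\varepsilon^{\ell-D})$ of $\ker X$. Apply $\varepsilon^DS^{-1}$. Since all degrees in $\mathcal P$ are below $\ell$, we obtain

$$\chi-\bar H=\sum_it_ig_i^\varepsilon+o(1).$$

The coefficients $t_i$ are bounded because the $\bar g_i$ are independent. Every limit point of $\chi$ therefore lies in $\bar H+\mathcal G$.

Next let $v_i=\Phi^{\mathsf T}\Gamma^{-1}g_i^\varepsilon$. This vector is bounded and $XS\Phi v_i=0$, so $Av_i=O(\varepsilon^{\ell^+})$. The normal equations $\alpha\,\hat\beta\cdot v_i=-(A\hat\beta-f)\cdot Av_i$ and Eq. (C1) give

$$\chi^{\mathsf T}\Gamma^{-1}g_i^\varepsilon=\varepsilon^D\hat\beta\cdot v_i=O(\varepsilon^{\ell^+-\ell})\to0.$$

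Let $\Pi$ be the orthogonal projection onto $\mathcal G$ for the inner product defined by $\Gamma^{-1}$. The two conditions on the limit points show that

$$\chi\to\bar H-\Pi\bar H. \tag{C3}$$

**Step 2: the fit stays away from $H$.** Suppose that $P_\le\to H$ along some sequence. Then $\chi_\le\to\bar H$ along it, and Eq. (C3) forces $(\Pi\bar H)_\le=0$.

The vector $(\Pi\bar H)_\le$ is a rational function of $\Gamma$, and we claim that it is not identically zero. Since (a) fails, some $\bar g_i$ has degree at most $D$. Choose an inner product in which degrees at most $D$ are orthogonal to higher degrees, and in which $\bar H$ is not orthogonal to this $\bar g_i$. The space $\mathcal G$ is spanned by homogeneous elements, so it respects the splitting. For this inner product, $\Pi\bar H$ is nonzero and has degree at most $D$.

By Lemma A, $(\Pi\bar H)_\le\ne0$ almost surely. Thus $\liminf_{\varepsilon\to0}|P_\le-H|>0$.

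**Step 3: the validation point detects the error.** Condition on the weights and training data. Along some sequence $\varepsilon\to0$, the vector $(P_\le-H)/|P_\le-H|$ converges to a nonzero $G\in\mathcal P$ of degree at most $D$.

Suppose that, for infinitely many $c$, $\nabla_zG(\cdot,c)$ vanishes on a positive-measure subset of the shell at $c$. Divide in $p_1$ to write $G=(H-E_0)^2B+R$. By Lemma B, $R(\cdot,c)$ is constant for infinitely many $c$, so $R$ depends only on $c$. If $B\ne0$, the form $\bar H^2\bar B$ has degree at least $2D$ and cannot cancel against $R$, because all its monomials involve $z$. Hence $B=0$, and $G(0,c)=0$ gives $G=0$, a contradiction.

Therefore $\nabla_zG\ne0$ at the validation point almost surely. By Step 2 and the first bound in Eq. (C2), the field error there stays bounded away from zero along the sequence. So (c) fails. ∎

## Appendix D: Proof of the windows

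Take exponents $(1,1,k)$, and suppose that every $F_j$ has degree $\nu$. The ghosts in Eq. (2) have degrees $mk+1$ and $2m\nu$. In the other direction, every ghost satisfies

$$\deg G\ge\min(mk+1,\,2\nu). \tag{D1}$$

Indeed, if $\deg G<2\nu$, Lemma B makes each $G(\cdot,c_j)$ constant, and thus zero. If also $\deg G<mk+1$, only powers of $c$ below $m$ occur, because every monomial of $G$ involves $z$. Then $G=0$.

The values of $(\nu,D)$ are $(3,\,3+k)$ for the canonical family, $(4,\,\max(4,3+k))$ for the Barbanis family, and $(4,\,\max(4,3+2k))$ for the bounded family. The necessary condition $D<\min(mk+1,2m\nu)$ gives all the necessity statements of Theorem 2. Equation (D1) gives sufficiency for the bounded family, and for the other two when $k<3$.

It remains to treat those two families for $k\ge3$ with $D=3+k<2m\nu$. Write $F_j=F_0+c_jV_3$, where $V_3$ is the cubic coupling. Since $2k+1>D$, a ghost of degree at most $D$ has the form

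$$G=G_0(z)+cG_1(z),\qquad\deg G_1\le3,\qquad G_0(0)=G_1(0)=0.$$

The nonempty set $Y=\{F_0=V_3=0\}$ lies in every training shell. Comparing two controls shows that $\nabla G_1=0$ on $Y$.

Let $\Lambda$ be a hyperplane on which $V_3$ vanishes. Lemma B, applied on $\Lambda$, shows that $G_1|_\Lambda$ is a constant plus a multiple of $(F_0|_\Lambda)^2$. That square has degree at least four, so $G_1|_\Lambda=0$.

- In the canonical family, $V_3=y(x^2-y^2/3)$ has three distinct linear factors, so $G_1$ is a constant multiple of $V_3$. At points of $Y$ with $q\ne0$ we have $\nabla V_3\ne0$. Hence $G_1=0$.
- In the Barbanis family, the hyperplanes are $x=0$ and $y=0$. On each, the normal derivative of $G_1$ has degree at most two and is divisible by the quartic $F_0|_\Lambda$, so it vanishes. Thus $x^2y^2$ divides $G_1$, and again $G_1=0$.

Now $F_j^2$ divides $G_0-a_j$ for each $j$. Evaluation on $Y$ shows that the constants $a_j$ coincide. The $F_j$ are pairwise coprime: a common factor would divide $V_3$, hence be independent of $p_1$, and hence divide the coefficient $1/2$ of $p_1^2$. So $\prod_jF_j^2$ divides $G_0-a_1$. This product has degree $2m\nu>D$, which forces $G_0=0$. There is therefore no ghost of degree at most $D$. ∎

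## Appendix E: Proof for entire potentials and noisy data

The argument balances truncation error against polynomial growth, as in stable analytic extrapolation [18]. In Steps 1 and 2, constants are independent of $L$ and $n$. We may assume that the ball is centered at the origin and contains all sampling supports, and that the order of the norm is at least one.

Under Eq. (8), each $Q\in\mathcal P$ is a constant quadratic form in $p$ plus terms at most linear in $p$. Its ordinary degree is at most $mL$ in $q$ and at most $d$ in $c$. The space $\mathcal P$ contains the polynomial $P_0$ obtained from $H$ by truncating each $V_e$ at Taylor order $L$.

**Step 1: stability.** Put $|Q|_\mu^2=\sum_j\int|\nabla_zQ(\cdot,c_j)|^2\,d\mu_j$. We claim that

$$\|Q\|\le C^L|Q|_\mu\qquad(Q\in\mathcal P). \tag{E1}$$

Fix $j$. Each component of $\nabla_zQ(\cdot,c_j)$ has the form $h_0(q)+h(q)\cdot p$. By admissibility, there are $\delta>0$ and a bounded positive-measure set $\Omega$ of positions with two properties. For $q\in\Omega$, the shell momentum satisfies $|p|\ge\delta$, and the density is at least $\delta$ on a set of directions of measure at least $\delta$.

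A nonzero affine function vanishes only on a null subset of the sphere. By compactness, the measure of $\{\theta:|a_0+a\cdot\theta|<t\}$ therefore tends to zero with $t$, uniformly over unit vectors $(a_0,a)$. Integrating over directions gives

$$\int_\Omega(h_0^2+|h|^2)\,dq\le C|Q|_\mu^2.$$

Each of these coefficient polynomials is thus bounded by $C|Q|_\mu$ on at least half of $\Omega$.

The Brudnyi–Ganzburg inequality [19] states that, for a polynomial $g$ of degree at most $t$, a convex body $B\subset\mathbb R^r$ and a positive-measure set $\Omega'\subset B$,

$$\sup_B|g|\le\big(4r|B|/|\Omega'|\big)^t\sup_{\Omega'}|g|.$$

It bounds $\nabla_zQ(\cdot,c_j)$ by $C^L|Q|_\mu$ on any fixed ball. Lagrange interpolation at the $d+1$ controls extends the bound to any bounded range of $c$. Integration from $z=0$ bounds $Q$. Markov's polynomial inequality bounds its derivatives at a cost polynomial in $L$. This proves Eq. (E1).

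**Step 2: least squares.** Let $v_{e,a}$ be the Taylor coefficients of $V_e$, and put $t_L=\sup_{e,\,|a|>L}|v_{e,a}|^{1/|a|}$. Since the $V_e$ are entire, $t_L$ decreases to zero. Summing the Taylor tail gives $\|H-P_0\|\le(Ct_L)^L$ for large $L$.

Let $L_n$ be the least integer $L\ge\sqrt{\log n}$ with $t_L^L\le n^{-1/2}$. For each $\eta>0$, the integer $\lceil\eta\log n\rceil$ eventually meets both conditions, so $L_n=o(\log n)$. For functions of finite order, $t_L\le L^{-b}$ eventually for some $b>0$, so the explicit choice in Theorem 3 also has these properties. In both cases $C^L$ and $M$ are $n^{o(1)}$.

Choose a basis of $\mathcal P$ that is orthonormal for $|\cdot|_\mu$. In this basis $X^{\mathsf T}X/n$ has mean $I$, and by Eq. (E1) each entry has variance at most $C^L/n$. Its mean squared Frobenius distance from $I$ is at most $M^2C^L/n\to0$. With probability tending to one, therefore,

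$$|Q|_\mu^2\le\tfrac2n|XQ|^2\qquad\text{for all }Q\in\mathcal P. \tag{E2}$$

On this event, let $P_*$ be the unique minimizer of $|XQ-f|$ over $\mathcal P$. The vector $X(P_*-P_0)$ is the orthogonal projection of $f-XP_0$ onto $X\mathcal P$. Given the states, the projected noise has mean square at most $\tau^2M$. Equations (E1) and (E2) now give, in probability,

$$\|P_*-H\|\le C^L\Big(\|H-P_0\|+O_{\Pr}\big(\tau\sqrt{M/n}\big)\Big)\le n^{-1/2+o(1)}.$$

**Step 3: the network tends to $P_*$.** Fix $n$, the weights and data satisfying Eq. (E2), and put $P=S\Phi\hat\beta$. The inequality $\mathcal J(\hat\beta)\le\mathcal J(0)$ gives $|\hat\beta|\le\varepsilon^{-\ell}|f|$. The remainders in Eq. (A1) therefore vanish as $\varepsilon\to0$.

By Eq. (A2), $\mathcal J(\beta_{P_*})\to|XP_*-f|^2$. Hence

$$|X(P-P_*)|^2=|XP-f|^2-|XP_*-f|^2\to0,$$

and $\widehat H\to P_*$ on every ball, to every order. This step is a finite-width counterpart of the regression limit in Ref. [13].

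Finally, choose $\varepsilon_n$ so small that the following holds on the event (E2), apart from probability $1/n$: for all $\varepsilon\le\varepsilon_n$, $\widehat H$ is within $1/n$ of $P_*$ in the $C^n$ norm on the ball of radius $n$. This proves Eq. (9). ∎

## Appendix F: Proof of the dynamical conclusions

Let $E$ be the energy of $\Sigma$. A neighborhood of $\Sigma$ is a collar $\Sigma\times[-\eta,\eta]$ with $H-E$ as its second coordinate. Once $|\widehat H-H|<\eta/3$ there, conservation of $\widehat H$ keeps $|H-E|<2\eta/3$ along every learned orbit starting on $\Sigma$. This proves item 1.

Item 2 follows from continuous dependence of the flow and its tangent map on the field, together with the implicit function theorem at each crossing.

The implicit function theorem also expresses $\widehat\Sigma$ as a graph over $\Sigma$ that tends to zero in $C^\infty$. The learned fields, pulled back to $\Sigma$, converge in $C^\infty$ to the true field. Item 3 is then the structural stability of hyperbolic sets.

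Item 4 uses two published results.

- Topological entropy is upper semicontinuous on the $C^\infty$ diffeomorphisms of a compact manifold [20]. We apply this to the time-one maps.
- For a $C^2$ flow on a compact manifold, let an ergodic measure have positive entropy $h$ and only one zero Lyapunov exponent. Then for each $\eta>0$ there is a horseshoe of entropy at least $h-\eta$ [21].

In dimension three, Ruelle's inequality for the flow and its inverse shows that every ergodic measure of positive entropy satisfies the second hypothesis. By the variational principle, horseshoes approximate the topological entropy whenever it is positive. Horseshoes persist with continuously varying entropy, which gives lower semicontinuity and proves item 4.

Under Theorem 3, $\widehat H\to H$ in probability in the $C^\infty$ topology on compact sets. The same continuity statements give the conclusions in probability. ∎
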